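\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{construction}[subsection]{Construction}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Einf}{\mathbb{E}_\infty}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
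\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\rt}[1]{\sqrt[\infty]{#1}}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator*{\colim}{colim}

\title[Log TC and root stacks in general]{Logarithmic TC and the Infinite Root Stack\\ beyond the Quasisyntomic Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $p$-complete log topological cyclic homology is the topological cyclic homology of the derived infinite root stack for every saturated pre-log ring, with no quasisyntomicity, flatness or finiteness assumption. The result extends to log schemes and to log ring spectra such as $ku$ with its Bott element. For fine saturated log quasisyntomic rings we show that the root stack is automatically quasisyntomic, so that one hypothesis in the theorem of Binda--Lundemo--Merici--Park follows from the others. In general the derived structure is needed: the classical root stack of a fine saturated log point computes log $\THH$ only if the monoid is free.
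\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. There are two quite different ways to attach $p$-adic topological cyclic homology to a pre-log ring $(A,M)$:
\begin{enumerate}
\item by means of Rognes' replete bar construction \cite{Rog09}, which is also available for log ring spectra \cite{RSS15,RSS25}; and
\item by descent from the infinite root stack of Talpo--Vistoli \cite{TV18}, following a proposal of Bhatt--Clausen--Mathew (see \cite[Section 1]{BLMP24} and \cite[Section 13]{DY24}).
\end{enumerate}
Let $M_\perf$ be the colimit of $M$ along multiplication by $p$. Binda--Lundemo--Merici--Park \cite[Theorem 1.1]{BLMP24} prove that the two constructions agree if $(A,M)$ is log quasisyntomic and, in addition,
\begin{itemize}
\item[(a)] $M$ is fine and saturated, without $p$-torsion; and
\item[(b)] the derived $p$-completion of $A\otimes^{\bL}_{\bZ[M]}\bZ[M_\perf]$ is a quasisyntomic ring.
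\end{itemize}
Their proof rests on saturated descent for the cotangent complex \cite{BLMP23}. Park--{\O}stv{\ae}r \cite[Section 3]{PO25} have since extended saturated descent in the case of free monoids. Zhang \cite{Zha26} has constructed infinite root stacks in connective spectral log geometry, and has shown that they compute the $p$-complete log cotangent complex under a $p$-saturation condition alone. This is the closest precedent for our first result.

We call $M$ \emph{$p$-saturated} if the map
\[M\longrightarrow M^\sharp:=M_\perf\times_{M^\gp[1/p]}M^\gp\]
is bijective. For integral $M$, the monoid $M^\sharp$ consists of those $g\in M^\gp$ with $p^ng\in M$ for some $n$, so saturated monoids are $p$-saturated. We write $\rt{(A,M)}$ for the $p$-typical infinite root stack, regarded as a functor on $\Einf$-rings (Definition \ref{def:root}). Its restriction to discrete rings is the classical root stack $\rt{(A,M)}_\cl$.

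\begin{theorem}[Section \ref{sec:main}]\label{thm:main}
Let $A$ be an $\Einf$-ring and $M$ a commutative monoid with an $\Einf$-map $\bS[M]\to A$, or more generally let $(A,M)$ be a Deligne--Faltings ring (Definition \ref{def:df}). There is a natural map of cyclotomic $\Einf$-rings
\[c\colon\THH((A,M);\bZ_p)\longrightarrow\THH(\rt{(A,M)};\bZ_p)\]
which identifies the target with the log $\THH$ of the $p$-saturation $(A^\sharp,M^\sharp)$. In particular, if $M$ is $p$-saturated, then $c$ is an equivalence and
\[\TC((A,M);\bZ_p)\simeq\TC(\rt{(A,M)};\bZ_p)\]
as $\Einf$-rings.
\end{theorem}

Every prelog $\Einf$-ring in the sense of Rognes--Sagave--Schlichtkrull \cite{RSS25} has an associated Deligne--Faltings ring with the same log $\THH$ (Proposition \ref{prop:rognes}). Hence the theorem also covers log structures generated by homotopy classes of nonzero degree, such as $u\in\pi_2ku$ and $v_1\in\pi_{2p-2}\ell$.

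The proof does not pass through the log cotangent complex. We replace the usual atlas of the root stack by the one that trivializes all of its tautological line bundles. Descent along this atlas is split after $p$-completion, so no question of convergence arises. As a by-product, log $\TC$ is a direct summand of the ordinary $\TC$ of a single explicit ring (Corollary \ref{cor:summand}).

Since $M$ need not be finitely generated, we may apply the theorem to the sections of a log structure. This gives a global statement.

\begin{theorem}[Section \ref{sec:global}]\label{thm:global}
Let $X$ be a log scheme which \'etale locally admits a chart by a saturated monoid. There is a natural equivalence of $\Einf$-rings $\TC(X;\bZ_p)\simeq\TC(\rt{X};\bZ_p)$, and likewise for $\THH$.
\end{theorem}

\subsection{The quasisyntomic case}
Condition (b) contains a Tor-independence requirement, because $\bZ[M]\to\bZ[M_\perf]$ is rarely flat. Our next result says that the condition is nevertheless automatic. No noetherian hypothesis is imposed on $A$.

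\begin{theorem}[Section \ref{sec:qsyn}]\label{thm:qsyn}
For a log quasisyntomic pre-log ring $(A,M)$, condition \textup{(a)} implies condition \textup{(b)}. Moreover,
\[\TC((A,M);\bZ_p)\simeq\TC(\rt{(A,M)}_\cl;\bZ_p)\]
for every log quasisyntomic $(A,M)$ with $M$ fine and saturated.
\end{theorem}

The main step is to show that a discrete algebra over a finitely generated ring, whose cotangent complex has Tor-amplitude in $[0,1]$, has finite Tor-dimension in a $p$-adic sense (Proposition \ref{prop:finitetor}).

\subsection{Optimality}
One might hope that the classical root stack suffices for all fine saturated pre-log rings. It does not. For discrete $A$, let $c_\cl$ be the composite of $c$ with the restriction to $\rt{(A,M)}_\cl$.

\begin{theorem}[Section \ref{sec:sharp}]\label{thm:sharp}\leavevmode
\begin{enumerate}
\item For the pre-log ring $(\bF_p[M],M)$, the map $c$ is an equivalence if and only if $M$ is $p$-saturated.
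\item Let $M$ be sharp, fine and saturated, let $\mathfrak a\subset M$ be a proper ideal, and put $A=\bF_p[M]/(\mathfrak a)$. Then $c_\cl$ is an equivalence if and only if $A\otimes^{\bL}_{\bZ[M]}\bZ[M_\perf]$ is discrete. For the log point $A=\bF_p$, this happens if and only if $M$ is free.
\item If $c$ or $c_\cl$ is not an equivalence for a discrete pre-log ring $(A,M)$, then for some $r\geq0$ the corresponding map on $\TC$ is not an equivalence for $(A[\epsilon_1,\dots,\epsilon_r]/(\epsilon_1,\dots,\epsilon_r)^2,M)$.
\end{enumerate}
\end{theorem}

Thus, for fixed $M$, the root stack computes log $\TC$ for all $A$ exactly when $M$ is $p$-saturated. For fixed sharp, fine and saturated $M$, the classical root stack does so for all discrete $A$ exactly when $M$ is free (see Corollary \ref{cor:descent}(2) for sufficiency). We leave two questions about the classical root stack open: whether Theorem \ref{thm:sharp}(2) holds for every noetherian $\bF_p[M]$-algebra, and whether Theorem \ref{thm:qsyn} holds without finite generation of $M$.

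\subsection{Outline}
In Section \ref{sec:recollect} we rewrite log $\THH$ in terms of Rees algebras. We prove Theorem \ref{thm:main} in Section \ref{sec:main} and globalize it in Section \ref{sec:global}. Sections \ref{sec:qsyn} and \ref{sec:sharp}, which are independent of each other, contain the proofs of Theorems \ref{thm:qsyn} and \ref{thm:sharp}.

\section{Recollections on log \texorpdfstring{$\THH$}{THH} and Rees algebras}\label{sec:recollect}

We begin by expressing log $\THH$ as the weight zero part of a relative $\THH$. The description of log structures by line bundles with sections goes back to Deligne and Faltings, and we follow Borne--Vistoli \cite{BV12}. The formula for log $\THH$ is a graded form of Olsson's approach through Hochschild homology relative to a stack \cite{Ols24}.

\subsection{Conventions}
Monoids are commutative and discrete, and from now on all tensor products are derived. A \emph{pre-log ring} $(A,M)$ is an $\Einf$-ring $A$ with an $\Einf$-map $\bS[M]\to A$. We call it connective or discrete if $A$ is. A \emph{line bundle} is an invertible module which is a retract of a finite free module. A \emph{$p$-adic equivalence} is a map which becomes an equivalence modulo $p$.

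A $p$-complete cyclotomic spectrum is a $p$-complete spectrum $Z$ with $S^1$-action and an equivariant map $Z\to(Z^{tC_p})^\wedge_p$, and $\TC(Z)$ is the spectrum of maps from the unit. If $Z$ is bounded below, the last completion is superfluous and these are the usual notions \cite{NS18}. A cone of cyclotomic spectra is a limit if it is one on underlying spectra and remains one after applying $((-)^{tC_p})^\wedge_p$, by \cite[Proposition II.1.5]{NS18}.

\subsection{Graded rings}
Let $\Gamma$ be an abelian group. A \emph{$\Gamma$-graded ring} is a commutative algebra $C$ in $\mathrm{Fun}(\Gamma,\mathrm{Sp})$ under Day convolution. A homomorphism $\iota\colon\Gamma\to\Lambda$ induces a symmetric monoidal functor $\iota_!$ on graded spectra, with right adjoint $(\iota^*Z)_g=Z_{\iota(g)}$. The spectrum $\THH(C)$ is a graded cyclotomic ring, with Frobenius maps
\[\THH(C)_g\longrightarrow(\THH(C)_{pg})^{tC_p};\]
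see \cite[Appendix A]{AMMN22} and \cite[Section 6]{RSS25}.

For a monoid $M$, the augmentation $\THH(\bS[M])\to\bS[M]$ is cyclotomic, where the target has the trivial action and the Frobenius induced by $m\mapsto pm$ (cf.\ \cite[Section 11.1]{BMS19}). So if $\Gamma=M^\gp$ and $C$ is a graded $\bS[M]$-algebra, then $\THH(C/\bS[M])$ is a graded cyclotomic ring. Its weight zero part is a cyclotomic $\Einf$-ring.

We call $C$ \emph{strongly graded} if all the maps $C_g\otimes_{C_0}C_h\to C_{g+h}$ are equivalences. In that case $Z_0\otimes_{C_0}C\simeq Z$ for every graded $C$-module $Z$, as one checks on the weight shifts of $C$. In particular, every graded $C$-algebra is again strongly graded. A graded ring is a lax symmetric monoidal functor $\Gamma\to\mathrm{Sp}$. A strongly graded ring is therefore the same as an $\Einf$-ring $C_0$ with a symmetric monoidal functor $\Gamma\to\Pic(C_0)$.

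\begin{definition}\label{def:df}
For an $\Einf$-ring $A$, let $\Div(A)$ be the $\Einf$-space of pairs $(L,s)$, where $L$ is an invertible $A$-module and $s\colon A\to L$ is a module map. A \emph{Deligne--Faltings ring} $(A,M)$ consists of an $\Einf$-ring $A$, a monoid $M$, and an $\Einf$-map $M\to\Div(A)$, written $m\mapsto(L_m,s_m)$.
\end{definition}

The map $M\to\Pic(A)$ extends uniquely to $\Gamma=M^\gp$, and so defines a strongly graded ring
\[\cR(A,M)=\bigoplus_{g\in\Gamma}L_g,\]
the \emph{Rees algebra}. The sections $s_m$ form a symmetric monoidal transformation from the constant functor on $M$ to $m\mapsto L_m$. This is the same as a map of graded rings $\bS[M]\to\cR(A,M)$. Thus Deligne--Faltings rings with monoid $M$ are equivalent to strongly $\Gamma$-graded $\bS[M]$-algebras. Under this equivalence, restricting along a map of monoids corresponds to pulling back the grading. We put
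\begin{equation}\label{eq:logthh}
\THH(A,M):=\THH(\cR(A,M)/\bS[M])_0.
\end{equation}
A pre-log ring is a Deligne--Faltings ring with $L_m=A$ for all $m$.

\begin{proposition}\label{prop:rognes}
For a pre-log ring, \eqref{eq:logthh} is Rognes' log $\THH$ with the cyclotomic structure of \cite[Construction 3.9]{BLPO23}. The log $\THH$ of any prelog $\Einf$-ring in the sense of \cite{RSS25} is also naturally of the form \eqref{eq:logthh}.
\end{proposition}

\begin{proof}
Let $\gamma\colon M\to\Gamma$ be the group completion. Let $U$ be a strongly $\Gamma$-graded ring, and write $U^-$ for $U$ with the reversed grading. Then $\bS[M]\otimes U^-$ is strongly graded. It is therefore the Rees algebra of a Deligne--Faltings ring $(T,M)$, where $T=\bigoplus_{m\in M}U_{\gamma(m)}$. Its $\THH$ relative to $\bS[M]$ is $\bS[M]\otimes\THH(U^-)$. A map $T\to A$ gives a Deligne--Faltings ring $(A,M)$ with
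\begin{equation}\label{eq:reesbc}
\cR(A,M)=A\otimes_T(\bS[M]\otimes U^-).
\end{equation}
Since $T$ and $A$ lie in weight zero, we obtain
\begin{equation}\label{eq:rep}
\THH(A,M)\simeq\THH(A)\otimes_{\THH(T)}\bigoplus_{m\in M}\THH(U)_{\gamma(m)}.
\end{equation}
The Frobenius carries the $m$-th summand to the $pm$-th by the Frobenius of $\THH(U)$. The map from $\THH(T)$ to the direct sum is the $M$-graded map induced by $T\to U$.

For $U=\bS[\Gamma]$ we have $T=\bS[M]$, and the direct sum is
\[\bS[M\times_\Gamma B^{\mathrm{cyc}}\Gamma]=\bS[B^{\mathrm{rep}}M].\]
So \eqref{eq:rep} is Rognes' definition.

A prelog $\Einf$-ring in \cite{RSS25} consists of an $\Einf$-map $\xi\colon\widetilde M\to\Pic(R)$ and a map $\Th(\xi)\to A'$ from its Thom spectrum. Put $M=\pi_0\widetilde M$ and $U=\Th(\xi^\gp)$. This ring is strongly graded, since a point $x$ in the component $g$ gives an equivalence $\xi^\gp(x)\otimes_RU_h\simeq U_{g+h}$ for all $h$. The log $\THH$ of \emph{loc.\ cit.} is by definition
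\[\THH(A')\otimes_{\THH(\Th(\xi))}\bigoplus_{m\in M}\THH(U)_{\gamma(m)}.\]
This is \eqref{eq:rep} for $A=A'\otimes_{\Th(\xi)}T$.
\end{proof}

If $\widetilde M$ is a union of components of its group completion, then $A=A'$ in this proof. This is the case for the pre-log structures on $ku$ and $\ell$ in \cite{RSS15}.

\section{The infinite root stack via graded rings}\label{sec:main}

In this section we prove Theorem \ref{thm:main}. Fix a Deligne--Faltings ring $(A,M)$, and write
\[\cR=\cR(A,M),\qquad N=M_\perf,\qquad\iota\colon\Gamma=M^\gp\longrightarrow\Lambda=N^\gp=\Gamma[1/p].\]

\begin{definition}\label{def:root}
An $R$-point of the \emph{infinite root stack} $\rt{(A,M)}$ is a map of $\Einf$-rings $A\to R$, together with an extension of $M\to\Div(R)$ to an $\Einf$-map $N\to\Div(R)$ for which every $L_n$ is a line bundle. Let $\cP$ be the $\infty$-category of points. For $\bE=\THH$ or $\TC$ we set
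\[\bE(\rt{(A,M)};\bZ_p):=\lim_{(R,N)\in\cP}\bE(R;\bZ_p).\]
For a discrete pre-log ring, $\bE(\rt{(A,M)}_\cl;\bZ_p)$ is the limit over the points with $R$ discrete.
\end{definition}

These limits are indexed by large categories, but Proposition \ref{prop:limit} shows that they exist. It also shows that connective test rings suffice for a connective pre-log ring. We compare with the definition used in \cite{BLMP24} in Corollary \ref{cor:descent}.

\begin{construction}\label{con:B}
Consider the $\Lambda$-graded ring
\[B:=\iota_!\cR\otimes_{\bS[M]}\bS[N].\]
Passing to Rees algebras, a point of the root stack is a strongly $\Lambda$-graded $\bS[N]$-algebra $C$ whose components are line bundles, with a map of graded $\bS[M]$-algebras $\cR\to\iota^*C$. By adjunction, $\cP$ is thus the full subcategory of graded $B$-algebras $C$ that are strongly graded and whose components are line bundles. The test ring is $R=C_0$.

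The monoid $M^\sharp=N\times_\Lambda\Gamma$ has group completion $\Gamma$. Indeed, suppose $(n,g)$ and $(n',g)$ lie in $M^\sharp$. Then $n+a=n'+a$ for some $a\in N$, and after replacing $a$ by a multiple we may assume that it comes from $M$. We define the \emph{$p$-saturation} $(A^\sharp,M^\sharp)$ to be the Deligne--Faltings ring with Rees algebra $\cR\otimes_{\bS[M]}\bS[M^\sharp]$.
\end{construction}

\begin{example}\label{ex:B}
For a pre-log ring, \eqref{eq:reesbc} gives $A^\sharp=A\otimes_{\bS[M]}\bS[M^\sharp]$ and
\[B=A\otimes_{\bS[M]}\bS[N\times\Gamma].\]
Here $m\in M$ maps to $(m,-m)$, and $(n,g)$ has weight $n+\iota(g)$. For $ku$ with its Bott element we have $L_1=\Sigma^{-2}ku$, and
\[\pi_*B=\bZ[s^{1/p^\infty},\sigma^{\pm1}],\qquad u=s\sigma,\]
where $s$ has degree $0$ and weight $1$, and $\sigma$ has degree $2$ and weight $-1$.
\end{example}

\subsection{Split descent}
For a $\Lambda$-graded ring $C$ we write
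\[\Phi(C):=(\THH(C)_0)^\wedge_p.\]
We will show that $\Phi$ agrees with ordinary $\THH$ on $\cP$, and that it is right Kan extended from $\cP$.

\begin{lemma}\label{lem:perfect}\leavevmode
\begin{enumerate}
\item If $p$ acts bijectively on a monoid $P$, then $\THH(\bS[P])\to\bS[P]$ is a $p$-adic equivalence.
\item If $C$ is strongly $\Lambda$-graded and its components are line bundles, then $\THH(C_0;\bZ_p)\to\Phi(C)$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ring $\bF_p[P]$ is perfect, so its cotangent complex vanishes. The HKR filtration gives $\HH(\bF_p[P]/\bF_p)\simeq\bF_p[P]$. This suffices, as both spectra are connective.

(2) Since the $C_\lambda$ are projective, $\tau_{\geq0}C$ satisfies the same hypotheses and $C\simeq C_0\otimes_{\tau_{\geq0}C_0}\tau_{\geq0}C$. By base change we may assume that $C$ is connective. Put $k=\pi_0(C_0)/p$. If a connective $\THH(C_0)$-module $Z$ satisfies $k\otimes_{\THH(C_0)}Z=0$, then $Z/p=0$: the lowest homotopy group of $Z/p$ is both $p$-divisible and killed by $p^2$. So it suffices to prove that $k\simeq\HH(\overline C/k)_0$, where $\overline C=k\otimes_{C_0}C$.

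The discrete ring $\overline C$ is faithfully flat over $k$. The strong grading gives an isomorphism $\overline C\otimes_k\overline C\cong\overline C[\Lambda]$, sending $a\otimes b$ to $ab[\lambda]$ for $b$ of weight $\lambda$. As $\bF_p[\Lambda]$ is perfect, it follows that $\bL_{\overline C/k}=0$. Hence $\HH(\overline C/k)\simeq\overline C$, and we take weight zero parts.
\end{proof}

We give $\bS[\Lambda]$ its tautological grading.

\begin{lemma}\label{lem:split}
For every $\Lambda$-graded ring $C$, the cone
\[\Phi(C)\longrightarrow\Phi(C\otimes\bS[\Lambda]^{\otimes\bullet+1})\]
is a limit, both in spectra and in $p$-complete cyclotomic spectra.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:perfect}(1), the underlying diagram of spectra with $S^1$-action is the image of $\bS\to\bS[\Lambda]^{\otimes\bullet+1}$ under the exact functor $V\mapsto((\THH(C)\otimes V)_0)^\wedge_p$. Let $I$ be the fiber of $\bS\to\bS[\Lambda]$. The fiber of the map from $\bS$ to the $n$-th partial totalization is $I^{\otimes n+1}$, and the transition maps are induced by $I\to\bS$. This map is null, because the unit of $\bS[\Lambda]$ has a retraction in graded spectra. Exact functors preserve partial totalizations and null maps. So the cone is a limit after applying any exact functor to spectra, in particular after applying $((-)^{tC_p})^\wedge_p$.
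\end{proof}

\begin{proposition}\label{prop:limit}
Let $\cT$ be a full subcategory of graded $B$-algebras which has an initial object $B'$ and is stable under $-\otimes\bS[\Lambda]$. Then
\[\Phi(B')\xrightarrow{\ \simeq\ }\lim_{C\in\cP\cap\cT}\Phi(C)\xleftarrow{\ \simeq\ }\lim_{C\in\cP\cap\cT}\THH(C_0;\bZ_p),\]
where the limits may be formed in spectra or in $p$-complete cyclotomic spectra.
\end{proposition}

\begin{proof}
The second equivalence is Lemma \ref{lem:perfect}(2). Let $\cQ\subset\cT$ consist of the objects that admit a graded ring map from $\bS[\Lambda]$. Such an object has a unit in each weight, so $\cQ\subset\cP$.

For $C\in\cT$, the functor $\Delta\to\cQ_{C/}$ given by $C\otimes\bS[\Lambda]^{\otimes\bullet+1}$ is coinitial. Indeed, for $C'\in\cQ_{C/}$ the simplicial space
\[\Map_{C/}(C\otimes\bS[\Lambda]^{\otimes\bullet+1},C')\simeq\Map(\bS[\Lambda],C')^{\times\bullet+1}\]
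is the \v Cech nerve of a nonempty space, and so has contractible realization. By Lemma \ref{lem:split}, $\Phi|_\cT$ is therefore right Kan extended from $\cQ$. Hence $\Phi$ has the same limit over each of $\cQ\subset\cP\cap\cT\subset\cT$. The last of these limits is $\Phi(B')$.
\end{proof}

Taking for $\cT$ all graded $B$-algebras, we get
\begin{equation}\label{eq:rootB}
\THH(\rt{(A,M)};\bZ_p)\simeq\Phi(B).
\end{equation}
For a connective pre-log ring, $B$ is connective, so taking for $\cT$ the connective algebras gives the same answer. For a discrete pre-log ring we may take the discrete algebras, and find
\begin{equation}\label{eq:rootcl}
\THH(\rt{(A,M)}_\cl;\bZ_p)\simeq\Phi(\pi_0B).
\end{equation}
Since $\TC$ preserves limits of cyclotomic spectra, applying it to \eqref{eq:rootB} and \eqref{eq:rootcl} gives $\TC$ of the two root stacks.

\begin{proof}[Proof of Theorem \ref{thm:main}]
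By \eqref{eq:rootB} and Lemma \ref{lem:perfect}(1), the target of $c$ is the $p$-completion of $\THH(B/\bS[N])_0$. We define $c$ as the $p$-completion of the composite
\[\THH(\cR/\bS[M])_0\longrightarrow\THH\bigl(\cR\otimes_{\bS[M]}\bS[M^\sharp]\,/\,\bS[M^\sharp]\bigr)_0\longrightarrow\THH(B/\bS[N])_0.\]
Both maps are natural maps of cyclotomic $\Einf$-rings, and the middle term is $\THH(A^\sharp,M^\sharp)$. It remains to see that the second map is an equivalence.

We have $\iota^*\bS[N]=\bS[M^\sharp]$. For every $\Gamma$-graded $\bS[M]$-module $Z$, the projection map
\[Z\otimes_{\bS[M]}\bS[M^\sharp]\longrightarrow\iota^*\bigl(\iota_!Z\otimes_{\bS[M]}\bS[N]\bigr)\]
is an equivalence, since both sides preserve colimits and the claim is clear for the weight shifts of $\bS[M]$. For $Z=\THH(\cR/\bS[M])$, base change for relative $\THH$ identifies the weight zero part of this equivalence with the map in question.
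\end{proof}

\begin{corollary}\label{cor:summand}
If $M$ is $p$-saturated, then $\THH((A,M);\bZ_p)$ is naturally a direct summand of the cyclotomic spectrum $\THH(B;\bZ_p)$. In particular, $\TC((A,M);\bZ_p)$ is a direct summand of $\TC(B;\bZ_p)$.
\end{corollary}

\begin{proof}
Multiplication by $p$ preserves both $\{0\}$ and $\Lambda\smallsetminus\{0\}$.
\end{proof}

\begin{corollary}\label{cor:descent}
Let $(A,M)$ be a connective pre-log ring with $M$ saturated and $\Gamma$ without $p$-torsion.
\begin{enumerate}
\item There are equivalences
\[\TC((A,M);\bZ_p)\simeq\TC(\rt{(A,M)};\bZ_p)\simeq\lim_\Delta\TC\bigl(A\otimes_{\bS[M]}\bS[N^\bullet];\bZ_p\bigr),\]
where $N^\bullet\cong N\oplus(\Lambda/\Gamma)^{\oplus\bullet}$ is the \v Cech nerve of $M\to N$ in saturated monoids.
\item Suppose that $A$ is discrete, and that $Y=A\otimes_{\bZ[M]}\bZ[N]$ or its $p$-completion is discrete. Then $c_\cl$ is an equivalence. This applies to all discrete $A$ if $M$ is free.
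\end{enumerate}
\end{corollary}

The totalization in (1) is the one that computes $\TC$ of the root stack in \cite[Section 3]{BLMP24}. Our definition therefore agrees with theirs under their hypotheses.

\begin{proof}
(1) By Example \ref{ex:B}, $B$ is an $\bS[\Gamma]$-algebra, and $B^0=B\otimes_{\bS[\Gamma]}\bS[\Lambda]$ is a connective point of the root stack. For any connective point $C$, the map
\[C_0\longrightarrow(C\otimes_BB^0)_0\simeq\bigoplus_{\lambda\in\Lambda/\Gamma}C_\lambda\]
is faithfully flat. So $B^0$ defines a flat cover of the root stack on connective rings. Its \v Cech nerve is the weight zero part of $A\otimes_{\bS[M]}\bS[N\times\Lambda^{\oplus_\Gamma\bullet+1}]$. This is $A\otimes_{\bS[M]}\bS[N^\bullet]$, because $N^\bullet=N\times_\Lambda\Lambda^{\oplus_\Gamma\bullet+1}$. We conclude by Theorem \ref{thm:main} and the fact that $\TC$ is an fpqc sheaf on connective $\Einf$-rings \cite{Kee20}.

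(2) In either case the groups $\pi_iY$ with $i>0$ have vanishing derived $p$-completion, so $Y\to\pi_0Y$ is a $p$-adic equivalence. Each $B_\lambda\simeq A\otimes_{\bZ[M]}\bZ[N\cap(\lambda+\Gamma)]$ is a summand of $Y$. Hence $B\to\pi_0B$ is a $p$-adic equivalence, and we apply \eqref{eq:rootB} and \eqref{eq:rootcl}. If $M$ is free, then $\bZ[N]$ is a free $\bZ[M]$-module.
\end{proof}

\section{Globalization to log schemes}\label{sec:global}

We now deduce Theorem \ref{thm:global}. Let $X$ be as in that theorem, with log structure $\cM$ and $\overline\cM=\cM/\cO^\times$, and let $\bE$ be $\THH$ or $\TC$. By $\bE(X;\bZ_p)$ we mean the global sections of the $p$-complete \'etale hypersheaf associated with
\begin{equation}\label{eq:presheaf}
V\longmapsto\bE((\cO(V),\cM(V));\bZ_p),\qquad V\to X\text{ \'etale with }V\text{ affine}.
\end{equation}
The proof below shows in passing that this is $\bE((A,P);\bZ_p)$ when $X=\Spec(A,P)$ with $P$ saturated.

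For a connective $\Einf$-ring $R$, let $\mathcal D$ be the \'etale hypersheaf on $\Spec R$ of line bundles with a section. Following \cite[Definition 3.3]{TV18}, an $R$-point of $\rt X$ is a map $f\colon\Spec R\to X$ together with an extension of $f^{-1}\overline\cM\to\mathcal D$ to $f^{-1}\overline\cM_\perf$. We define $\bE(\rt X;\bZ_p)$ as the limit over these points.

\begin{lemma}\label{lem:chart}
Let $V=\Spec A$ be \'etale over $X$, and let $P\to\cM(V)$ be a map from an integral monoid. Restriction to $P_\perf$ defines a natural map $\rt V\to\rt{(A,P)}$ of functors on connective rings. It is an equivalence if $P$ is a chart.
\end{lemma}

\begin{proof}
Suppose that $P$ is a chart and fix $f\colon\Spec R\to V$. Let $F$ be the subsheaf of the constant sheaf $P$ whose sections map to units. Then $f^{-1}\overline\cM=F^{-1}P/F^\gp$. Since $F^\gp$ acts freely, this is the cofiber of $F\to P$ in hypersheaves of $\Einf$-monoids. The same holds after perfection.

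The pairs $(L,s)$ with $s$ invertible form a contractible subsheaf of $\mathcal D$. Hence maps $f^{-1}\overline\cM\to\mathcal D$ are the same as maps $P\to\mathcal D$ which carry $F$ to this subsheaf, and similarly after perfection. A section with an invertible tensor power is invertible. So the condition on $F_\perf$ follows from the one on $F$, and the two spaces of extensions agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
For $V$ \'etale over $X$ we have $\rt V=V\times_X\rt X$, and therefore
\[\bE(\rt V;\bZ_p)\simeq\lim_{\Spec R\to\rt X}\bE(V\times_X\Spec R;\bZ_p).\]
Both $\THH$ and $\TC$ satisfy \'etale hyperdescent \cite[Section 5]{CM21}, so this is a $p$-complete hypersheaf in $V$. Theorem \ref{thm:main} and Lemma \ref{lem:chart} give a natural multiplicative map from \eqref{eq:presheaf} to this hypersheaf. It suffices to show that the map is an equivalence on stalks modulo $p$.

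Choose a saturated chart $P$ near a geometric point $x$. For small affine \'etale neighborhoods $V$ of $x$, the composite
\[\bE((\cO(V),P);\bZ_p)\longrightarrow\bE((\cO(V),\cM(V));\bZ_p)\longrightarrow\bE(\rt V;\bZ_p)\]
is an equivalence, by the same two results. The functor $\bE/p$ commutes with filtered colimits of discrete pre-log rings; for $\TC$ this uses \cite[Theorem G]{CMM21}. On stalks modulo $p$, the first map is thus
\[\bE(\cO_x,P)/p\longrightarrow\bE(\cO_x,\cM_x)/p.\]
This is an equivalence, because log $\THH$ is unchanged when an integral pre-log structure is replaced by its associated log structure \cite[Theorem 4.24]{RSS15}. So the second map is an equivalence on stalks modulo $p$ as well.
\end{proof}

\begin{remark}
The proofs of Theorems \ref{thm:main} and \ref{thm:global} use only that $p$ acts bijectively on $N$, and that $N$ is a filtered colimit of copies of $M$ along multiplication by positive integers. They apply without change to $N=M_\bQ$. For saturated monoids, both theorems therefore also hold for the full root stack, in which roots of all orders are adjoined as in \cite{TV18}.
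\end{remark}

\section{The root stack of a log quasisyntomic ring}\label{sec:qsyn}

Recall from \cite[Section 4]{BLPO23} that a discrete pre-log ring $(A,M)$ with $M$ integral is \emph{log quasisyntomic} if $A$ has bounded $p^\infty$-torsion and $\bL_{(A,M)}$ has $p$-complete Tor-amplitude in $[0,1]$, in homological indexing. We prove Theorem \ref{thm:qsyn} by showing that $A$ then has finite Tor-dimension over $\bZ[M]$ in a $p$-adic sense. This forces Tor-independence from maximal Cohen--Macaulay modules.

\subsection{Finiteness of the Tor-dimension}
If the cotangent complex in the next lemma had \emph{projective} amplitude in $[0,1]$, the tower would admit a section. With Tor-amplitude only, a section exists after passing to reduced powers.

\begin{lemma}\label{lem:lift}
Let $k$ be a field, and let $E_r\to\dots\to E_0=E$ be a tower of square-zero extensions of animated $k$-algebras with $1$-connective fibers. Suppose that $\bL_{E/k}$ has Tor-amplitude in $[0,1]$. If $\pi_nE_r=0$, then $\pi_nE=0$.
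\end{lemma}

\begin{proof}
For a directed poset $J$, put
\[\Pi_J(Z)=\colim_{j\in J}\prod_{j'\geq j}Z.\]
This functor is $t$-exact on modules, and it preserves animated $k$-algebras and square-zero extensions. The diagonal $Z\to\Pi_J(Z)$ is injective on homotopy groups. We claim that for each $i$ there is a finite composite $\Pi$ of such functors for which the diagonal $E\to\Pi E$ lifts to a $k$-algebra map $E\to\Pi E_i$. The case $i=r$ proves the lemma, since the injection $\pi_nE\to\pi_n\Pi E$ then factors through zero.

The claim is trivial for $i=0$. Given a lift $E\to\Pi E_{i-1}$, the obstruction to lifting it to $\Pi E_i$ is an $E$-linear map $\bL_{E/k}\to I[1]$, where $I$ is the $1$-connective fiber of $\Pi E_i\to\Pi E_{i-1}$. Choose a map from a free module to $\bL_{E/k}$ which is surjective on $\pi_0$. Its fiber $F$ is flat, by the assumption on the Tor-amplitude. The obstruction vanishes on the free module, so it comes from a map $u\colon F\to I$.

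By Lazard's theorem \cite[Theorem 7.2.2.15]{HA}, we can write $F=\colim_{j\in J}F_j$ with $J$ directed and $F_j$ finite free. The composite of $u$ with the diagonal factors as
\[F=\colim_jF_j\longrightarrow\colim_j\prod_{j'\geq j}F_{j'}\longrightarrow\Pi_J(I).\]
The second map depends only on the family of restrictions $F_{j'}\to I$, indexed by the \emph{set} $J$. Each of these is null because $\pi_0I=0$, so the second map is null. By naturality of the obstruction, $E\to\Pi_J\Pi E_{i-1}$ lifts to $\Pi_J\Pi E_i$.
\end{proof}

For noetherian algebras, statements of the following kind belong to the theory of complete intersection homomorphisms \cite{Avr99}.

\begin{proposition}\label{prop:finitetor}
Let $R$ be a finitely generated commutative ring, and let $A$ be a discrete $R$-algebra such that $\bL_{A/R}$ has $p$-complete Tor-amplitude in $[0,1]$. Then $Z=A\otimes_\bZ\bQ_p/\bZ_p$ has finite Tor-amplitude over $R$.
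\end{proposition}

\begin{proof}
Choose a surjection $Q=\bZ[x_1,\dots,x_e]\to R$, so that $Q$ has global dimension $e+1$. Let $k$ be a residue field of $R$ of characteristic $p$. The animated $k$-algebra $K=R\otimes_Qk$ is $(e+1)$-truncated, and $\pi_0K=k$. Its Postnikov tower consists of square-zero extensions of $K$-algebras with $1$-connective fibers. Applying $A\otimes_R-$, we get a tower as in Lemma \ref{lem:lift} from
\[E_{e+1}=A\otimes_Qk\qquad\text{to}\qquad E=A\otimes_Rk.\]
The complex $\bL_{E/k}\simeq E\otimes_A\bL_{A/R}$ has Tor-amplitude in $[0,1]$. Since $A$ is discrete, $E_{e+1}$ is $(e+1)$-truncated, and hence so is $E$. Thus $Z\otimes_Rk\simeq E[1]$ is $(e+2)$-truncated. For the other residue fields of $R$, this tensor product vanishes.

We finish by a standard noetherian induction (cf.\ \cite{AF91}). Suppose that $\pi_i(Z\otimes_RR/\mathfrak p)\neq0$ for some prime $\mathfrak p$ and some $i>e+2$, and choose $\mathfrak p$ maximal with this property. For $x\notin\mathfrak p$, the module $R/(\mathfrak p,x)$ has a finite filtration by modules $R/\mathfrak q$ with $\mathfrak q\supsetneq\mathfrak p$. So $x$ acts bijectively on $\pi_i(Z\otimes_RR/\mathfrak p)$. This group therefore equals $\pi_i(Z\otimes_Rk(\mathfrak p))=0$, a contradiction. By prime filtrations and filtered colimits, $Z$ has Tor-amplitude in $[0,e+2]$.
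\end{proof}

\subsection{Tor-independence from the perfection}
The next lemma is a well-known consequence of the depth formula. We include a proof because the complex is not assumed to have finitely generated homology.

\begin{lemma}\label{lem:mcm}
Let $R$ be a Cohen--Macaulay ring and $W$ a finitely generated maximal Cohen--Macaulay module. If an $s$-truncated complex $Z$ has finite Tor-amplitude over $R$, then $Z\otimes_RW$ is $s$-truncated.
\end{lemma}

\begin{proof}
We may assume that $Z\otimes_RW\neq0$. Let $t$ be its top nonzero degree. After localizing at an associated prime of $\pi_t(Z\otimes_RW)$, the ring $R$ is local and its residue field $k$ embeds in this module. Let $x=(x_1,\dots,x_d)$ be a system of parameters. It is regular on both $R$ and $W$. The Koszul complex shows that $\pi_{t+d}(Z\otimes_RW/xW)\neq0$, and that $Z\otimes_RR/(x)$ is $(s+d)$-truncated.

Let $v$ be the top nonzero degree of $Z\otimes_Rk$. The tensor product of $Z$ with any module of finite length is $v$-truncated, so $t+d\leq v$. For the same reason, an embedding $k\subset R/(x)$ induces an injection on $\pi_v(Z\otimes_R-)$, so $v\leq s+d$. Hence $t\leq s$.
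\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qsyn}]
Assume (a), and put $R=\bZ[M]$ and $Y=A\otimes_R\bZ[N]$. The cofiber sequence
\[A\otimes_\bZ\Gamma\longrightarrow\bL_{(A,M)}\longrightarrow\bL_{A/R}\]
of \cite[Section 2]{BLPO23} shows that $\bL_{A/R}$ has $p$-complete Tor-amplitude in $[0,1]$. As $\bF_p[N]$ is perfect, $\bL_{Y/\bZ}$ is $p$-adically equivalent to $\bL_{Y/\bZ[N]}\simeq Y\otimes_A\bL_{A/R}$, and so has the same amplitude. To prove (b), it remains to show that $Y^\wedge_p$ is discrete with bounded $p^\infty$-torsion.

Put $Z=A\otimes_\bZ\bQ_p/\bZ_p$. We claim that
\begin{equation}\label{eq:claim}
Z\otimes_R\bZ[N]\ \text{ is $1$-truncated, and its $\pi_1$ is killed by a power of $p$.}
\end{equation}
This suffices. Indeed, $Y^\wedge_p\simeq\mathrm{RHom}_\bZ(\bQ_p/\bZ_p,Z\otimes_R\bZ[N])$ is then discrete, and its $p^\infty$-torsion is $\pi_1(Z\otimes_R\bZ[N])$.

Suppose first that $M$ is sharp, so that $\Gamma$ is a lattice. The ring $R$ is Cohen--Macaulay by Hochster's theorem \cite{Hoc72}. We have
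\[\bZ[N]=\bigoplus_{\lambda\in\Lambda/\Gamma}W_\lambda,\qquad W_\lambda=\bZ[N\cap(\lambda+\Gamma)].\]
Each $W_\lambda$ is a summand of some $\bZ[p^{-n}M]$, which is a Cohen--Macaulay domain finite over its subring $R$. So $W_\lambda$ is maximal Cohen--Macaulay. Moreover, the $W_\lambda$ fall into finitely many isomorphism classes (cf.\ \cite{BG03}). To see this, let $M\subset\Gamma$ be cut out by finitely many inequalities $v_i\geq0$ with $v_i\colon\Gamma\to\bZ$. The $M$-set $N\cap(\lambda+\Gamma)$ is isomorphic to
\[\{g\in\Gamma: v_i(g)\geq-\lfloor v_i(\lambda)\rfloor\text{ for all }i\},\]
and $\lambda$ may be chosen in a bounded fundamental domain for $\Gamma$.

It is thus enough to prove \eqref{eq:claim} with a single $W=W_\lambda$ in place of $\bZ[N]$. By Proposition \ref{prop:finitetor} and Lemma \ref{lem:mcm}, $Z\otimes_RW$ is $1$-truncated. To bound its torsion, consider $Z'=(\prod_{\mathbb N}Z)[1/p]$. It is discrete, because $\pi_1Z=A[p^\infty]$ is bounded. Over the noetherian ring $R$, tensoring with a finitely generated module commutes with products of connective complexes. Hence $Z'$ has finite Tor-amplitude, and
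\[Z'\otimes_RW\simeq\Bigl(\prod_{\mathbb N}(Z\otimes_RW)\Bigr)[1/p].\]
The left side is discrete by Lemma \ref{lem:mcm}. So $\prod_{\mathbb N}\pi_1(Z\otimes_RW)$ is a $p$-power torsion group, which means that $\pi_1(Z\otimes_RW)$ is killed by a power of $p$. This proves \eqref{eq:claim} for sharp $M$.

Any fine saturated monoid splits as $M\cong M^\times\oplus\overline M$ with $\overline M$ sharp. The map $(A,\overline M)\to(A,M)$ induces an equivalence of log cotangent complexes, so $(A,\overline M)$ is log quasisyntomic whenever $(A,M)$ is. If $M^\times$ has no $p$-torsion, then $\bZ[M^\times[1/p]]$ is free over $\bZ[M^\times]$. In that case the complex in \eqref{eq:claim} is a direct sum of copies of the one for $\overline M$, and (b) follows.

Finally, let $M$ be any fine saturated monoid. The root stacks of $(A,M)$ and $(A,\overline M)$ coincide, since the space of maps from a group to $\Div$ is contractible. So do their log $\TC$, by Theorem \ref{thm:main}. The last assertion now follows from Corollary \ref{cor:descent}(2), applied to $(A,\overline M)$.
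\end{proof}

\section{Necessity of saturation and of the derived structure}\label{sec:sharp}

In this final section we prove Theorem \ref{thm:sharp}. The difficulty in part (2) is that $B\to\pi_0B$ is an equivalence in all weights in $\Gamma$, so the discrepancy lies in fractional weights. We use the cyclotomic Frobenius to move it into $\Gamma$.

\subsection{A Segal conjecture weight by weight}
In the next two statements, $M$ is sharp, fine and saturated, and modules are $\Lambda$-graded. For an $\bS[N]$-module $K$, let $K^{(p)}$ be its $p$-th tensor power over $\bS[N]$. The Tate diagonal gives natural maps
\[\delta_K\colon K_\lambda\longrightarrow(K_\lambda^{\otimes p})^{tC_p}\longrightarrow(K^{(p)}_{p\lambda})^{tC_p},\qquad\lambda\in\Lambda.\]

\begin{lemma}\label{lem:tate}
If $K$ is connective, then $\delta_K$ is a $p$-adic equivalence in every weight.
\end{lemma}

\begin{proof}
The target is exact in $K$ by the argument of \cite[Proposition III.1.1]{NS18}. So the modules for which $\delta_K$ is a $p$-adic equivalence form a thick subcategory.

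Let $K=\bS[N]\otimes V$ for a connective graded spectrum $V$. Then
\[K_\lambda=\bigoplus_{\lambda-\mu\in N}V_\mu,\qquad K^{(p)}_{p\lambda}=\bigoplus_{p\lambda-\sum\mu_i\in N}V_{\mu_1}\otimes\dots\otimes V_{\mu_p}.\]
The map $K_\lambda^{\otimes p}\to K^{(p)}_{p\lambda}$ is the inclusion of the summands with $\lambda-\mu_i\in N$ for all $i$. These include all summands indexed by constant tuples, because $p(\lambda-\mu)\in N$ implies $\lambda-\mu\in N$. The complement is therefore induced, and its Tate construction vanishes. The Tate diagonal of a bounded below spectrum is a $p$-adic equivalence \cite[Theorem III.1.7]{NS18}, so the lemma holds for $K$.

In particular, the lemma holds for graded free $\bF_p[N]$-modules. The ring $\bF_p[N]$ is the perfection of a finitely generated $\bF_p$-algebra, so it has finite global dimension \cite[Remark 11.6]{BS17}. Every discrete graded $\bF_p[N]$-module thus has a finite resolution by retracts of graded free modules. It follows that the lemma holds for all bounded $K$ whose homotopy groups are killed by $p^2$.

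For general connective $K$, it suffices to treat $K'=K/p$. The fiber of $K'^{(p)}\to(\tau_{\leq n}K')^{(p)}$ is $n$-connective. Hence homotopy orbits, and so also the Tate construction, commute with the limit over $n$. This reduces us to the modules $\tau_{\leq n}K'$, which we have just treated.
\end{proof}

Fix a homomorphism $h\colon\Gamma\to\bZ$ which is positive on $M\smallsetminus\{0\}$, and extend it to $\Lambda\to\bZ[1/p]$.

\begin{proposition}\label{prop:segal}
Let $D$ be a connective graded $\bS[N]$-algebra such that the cofiber $D/\bS[N]$ is concentrated in weights with $h\geq1$. Then the Frobenius
\[\THH(D)_\lambda\longrightarrow(\THH(D)_{p\lambda})^{tC_p}\]
is a $p$-adic equivalence for every $\lambda\in\Lambda$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:perfect}(1), we may replace $\THH(D)$ by $\THH(D/\bS[N])$. This is the realization of the cyclic bar construction $K_\bullet$ of $D$ over $\bS[N]$, whose $p$-fold edgewise subdivision has terms $K_n^{(p)}$. The absolute Frobenius is built from levelwise Tate diagonals \cite[Section III.2]{NS18}, and the Frobenius of $\bS[N]$ is $\delta_{\bS[N]}$. Since the Tate diagonal is natural and lax symmetric monoidal, the relative Frobenius is the composite
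\[|K_\bullet|_\lambda\xrightarrow{\ |\delta_{K_\bullet}|\ }\bigl|(K^{(p)}_{\bullet,p\lambda})^{tC_p}\bigr|\longrightarrow\bigl|K^{(p)}_{\bullet,p\lambda}\bigr|^{tC_p}.\]
The first map is a $p$-adic equivalence by Lemma \ref{lem:tate}.

The $n$-th normalized term of $K_\bullet^{(p)}$ is $D^{(p)}\otimes(D^{(p)}/\bS[N])^{\otimes n}$, with tensor products over $\bS[N]$. It is concentrated in weights with $h\geq n$, so it vanishes in weight $p\lambda$ once $n>ph(\lambda)$. In that weight the skeletal filtration is finite, and the realization commutes with the exact functor $(-)^{tC_p}$. Hence the second map is an equivalence.
\end{proof}

\subsection{From \texorpdfstring{$\THH$}{THH} to \texorpdfstring{$\TC$}{TC}}
The following lemma is a form of Hesselholt's theorem that the stabilization of $\TC$ is $\THH$ \cite{Hes94}. For a pointed space $Y$, let $\bS\oplus\Sigma^\infty Y$ be the trivial square-zero extension.

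\begin{lemma}\label{lem:stable}
Let $F$ be a connective cyclotomic spectrum such that
\[\TC\bigl(F\otimes\THH(\bS\oplus\Sigma^\infty Y)\bigr)/p=0\]
for all finite pointed sets $Y$. Then $F/p=0$.
\end{lemma}

\begin{proof}
The functor $\TC/p$ preserves colimits of connective cyclotomic spectra \cite[Theorem G]{CMM21}. By geometric realization, the vanishing therefore holds for $Y=S^n$. Grade $H=\THH(\bS\oplus\Sigma^n\bS)$ by placing $\Sigma^n\bS$ in weight one. Then $H_{\geq1}$ is a cyclotomic summand, and $H_{\geq2}\to H_{\geq1}\to H_1$ is a cofiber sequence of cyclotomic spectra. Here $H_{\geq2}$ is $2n$-connective, and $H_1\simeq\Sigma^n\bS[S^1]$ carries the free circle action. Thus $(F\otimes H_1)^{tC_p}=0$, and
\[\Sigma^{n+1}F/p\simeq\TC(F\otimes H_1)/p\simeq\Sigma\TC(F\otimes H_{\geq2})/p.\]
Since $\TC$ lowers connectivity by at most one, the right side is $2n$-connective. So $F/p$ is $(n-1)$-connective for every $n$.
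\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(1) By Theorem \ref{thm:main} and Example \ref{ex:B}, the map $\pi_0c$ is $\bF_p[M]\to\bF_p[M^\sharp]$. It is bijective only if $M$ is $p$-saturated. The converse is Theorem \ref{thm:main}.

(2) Discreteness is sufficient by Corollary \ref{cor:descent}(2). For the converse, we lift the situation to the sphere using pointed monoids. Put
\[D=\Sigma^\infty(M/\mathfrak a)\otimes_{\bS[M]}\bS[N],\qquad\overline D=\Sigma^\infty\bigl(N/(\mathfrak a+N)\bigr).\]
Both graded $\bS[N]$-algebras satisfy the hypothesis of Proposition \ref{prop:segal}. We have $\bF_p\otimes D\simeq A\otimes_{\bZ[M]}\bZ[N]$, and the natural map $D\to\overline D$ identifies $\bF_p\otimes\overline D$ with $\pi_0(\bF_p\otimes D)$.

The Rees algebra of $(A,M)$ is $A[\Gamma]$, with $m\in M$ acting by $x^m[m]$. The substitution $x^m[g]\mapsto[g-m]\otimes x^m$ identifies it with $\bF_p[\Gamma]\otimes\Sigma^\infty(M/\mathfrak a)$, with the total grading and with $M$ acting on the second factor. Hence $B\to\pi_0B$ is the map $\bF_p[\Gamma]\otimes D\to\bF_p[\Gamma]\otimes\overline D$. Let $G$ be the cofiber of $\THH(D)\to\THH(\overline D)$. By \eqref{eq:rootB} and \eqref{eq:rootcl}, the cofiber of $c_\cl$ is
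\[\bigoplus_{g\in\Gamma}\THH(\bF_p[\Gamma])_{-g}\otimes G_g.\]

Suppose that this vanishes. Each $\THH(\bF_p[\Gamma])_{-g}$ has $\bF_p$ as a summand, and $G$ is connective. So $G_g/p=0$ for all $g\in\Gamma$. Proposition \ref{prop:segal} gives $G_\lambda/p\simeq(G_{p\lambda}/p)^{tC_p}$, and by induction $G_\lambda/p=0$ for all $\lambda\in\Gamma[1/p]$. The map $D\to\overline D$ is a retract of $\THH(D)\to\THH(\overline D)$, so it is a $p$-adic equivalence. Thus $\bF_p\otimes D$ is discrete, as claimed.

Now let $A=\bF_p$. If $M$ is free, then $A\otimes_{\bZ[M]}\bZ[N]$ is discrete. Conversely, discreteness implies that $\mathrm{Tor}_1^{\bF_p[M]}(\bF_p,-)$ vanishes on the summand $\bF_p[p^{-1}M]$ of $\bF_p[N]$. This finitely generated graded module is then free, so the Frobenius of $\bF_p[M]$ is flat. By Kunz's theorem \cite{Kun69}, $\bF_p[M]$ is regular. The irreducible elements of $M$ generate $M$ and form a basis of the cotangent space at the origin. Their number is therefore the rank of $\Gamma$, and $M$ is free.

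(3) Let $B'$ be $B$ or $\pi_0B$, according to the map under consideration. Let $F$ be the cofiber of $\THH(A,M)\to\THH(B'/\bS[N])_0$, so that $F/p\neq0$ by assumption. Adjoining $\epsilon_1,\dots,\epsilon_r$ tensors both $\cR$ and $B'$ with $\bS\oplus\Sigma^\infty Y$, where $Y$ has $r$ points besides the base point. It thus replaces $F$ by $F\otimes\THH(\bS\oplus\Sigma^\infty Y)$. We conclude by Lemma \ref{lem:stable}.
\end{proof}

\end{document}
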